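\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{All-Pay Auctions with a Favorite Are $0.84$ Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagenumbering{roman}
\maketitle

\begin{abstract}
An all-pay auction can award its item to a bidder who does not value it most. Under complete information the worst equilibrium retains about $0.8438$ of the optimal welfare, but for independent private values the best published guarantee is $1/2$. We determine the price of anarchy to two decimal places when the auction has a \emph{favorite}, a bidder whose value is almost surely the highest. Against any number of privately informed challengers, every Bayes--Nash equilibrium is $0.84$ efficient, and no guarantee above $0.8436$ is possible. With one challenger the answer is exactly $7/8$. For arbitrary independent values we lower the upper bound to $0.8432$; a matching guarantee in that generality remains open.
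\end{abstract}

\tableofcontents
\clearpage
\pagenumbering{arabic}

\section{Introduction}

The {\em all-pay auction} is the standard model of competition with sunk effort, and is used to describe lobbying, patent races and crowdsourcing contests. Each of $n$ bidders privately learns a value $v_i$, drawn independently from a public distribution, and submits a bid. The highest bidder receives the item, and everyone pays. The {\em social welfare} $\SW$ is the expected value of the winner, and the benchmark is $\OPT=\E[\max_i v_i]$.

Once the bidders are asymmetric, equilibria need not be efficient. The basic source of inefficiency is a {\em favorite}, such as an incumbent whose stake exceeds that of every challenger. The favorite saves on effort by bidding low part of the time, and a weaker bidder then wins. This configuration is the worst case of the all-pay auction under complete information~\cite{CST18}, and of the first-price auction under independent private values~\cite{JL23}. With private values and more than two bidders, however, all-pay equilibria can rarely be written down. This leaves a basic question:
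\begin{quote}
How much welfare can an all-pay auction lose when the bidders' values are private?
\end{quote}

Syrgkanis and Tardos~\cite{ST13} proved by a smoothness argument that every Bayes--Nash equilibrium obtains half of the optimal welfare; see also~\cite[Section 4.3]{RST17}. Christodoulou, Sgouritsa and Tang~\cite{CST18} solved the complete-information case, where $\OPT/\SW$ is at most about $1.185$ and this is tight. Every complete-information instance has a favorite. Hence the published results place the worst-case ratio $\SW/\OPT$, with or without the assumption of a favorite, in the interval
\[
\left[\,\tfrac12,\ \approx 0.8438\,\right].
\]

We reduce this interval to one of length $0.0036$ for auctions with a favorite, and we improve its upper end in general.

\begin{theorem}[Main Result, informal]
If one bidder almost surely has the highest value, then for any number of bidders and any independent value distributions, every Bayes--Nash equilibrium of the all-pay auction satisfies
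\[
\SW\ge 0.84\cdot\OPT .
\]
The constant cannot be raised to $0.8436$. Without a favorite, there are equilibria with $\SW<0.8432\cdot\OPT$.
\end{theorem}

Thus private information makes the worst case strictly worse, but in the presence of a favorite it costs less than half a percentage point. The favorite's own value may be random and private. We assume no regularity or symmetry, and we allow mixed strategies. We fall short of a full solution in two respects: we do not identify the exact constant beyond two bidders, and we prove no new guarantee for instances without a favorite.

\subsection{More Related Work}

Baye, Kovenock and de Vries~\cite{BKV96} characterized the equilibria of the all-pay auction under complete information. For two bidders with private values, the classical analysis is due to Amann and Leininger~\cite{AL96}, and Ding~\cite{Din26} recently gave an explicit solution for arbitrary distributions. Parreiras and Rubinchik~\cite{PR10} showed that with three or more heterogeneous bidders some may drop out or bid discontinuously. For coarse correlated equilibria, Kroll, Sch\"afer and Tsikiridis~\cite{KST26} showed that a factor of $2$ is unavoidable.

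The corresponding question for the first-price auction is settled. The guarantee $1-1/e$ of~\cite{ST13} was improved to $0.743$ by Hoy, Taggart and Wang~\cite{HTW18}. Jin and Lu~\cite{JL23} then proved the tight bound $1-1/e^2$, and Chen, Jin, Lu and Tang~\cite{CJLT26} recently gave a short proof of it.

Several of our ingredients appear in this work. Describing an equilibrium through its bid distributions, and comparing real bidders with infinitesimal ones, are central to~\cite{JL23}. Welfare in the all-pay auction is expressed through first-order conditions in~\cite{CST18}. Bounding the loss by the derivative of a potential, after completing a square, is the method of~\cite{CJLT26}. Our examples perturb the instances of~\cite{CST18}, in which one strong bidder faces many weak ones. The new ingredient is the comparison in Section~\ref{sec:small}.

\subsection{Technical Overview}

In a first-price auction, every bidder who submits a given bid has at least the value that an infinitesimal bidder would need in order to submit it~\cite[Proposition 3]{CJLT26}. So small challengers are the worst challengers. This fails in the all-pay auction. A challenger who often bids high is spared the main source of competition that the others face, namely herself, and her low types can compete at unusually low values.

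Our proof gets around this in two stages.
\begin{enumerate}
\item \textbf{We compare large and infinitesimal challengers on average.} We index a bid by $s=-\ln G$, where $G$ is the probability that nobody exceeds it. To gain the advantage just described, a challenger must first bid heavily at higher bids, which requires high values. Since values are monotone in bids, the balance between the two effects is bounded below by a quadratic form. Wirtinger's inequality shows that this form is nonnegative for $s\le\pi$. The comparison is therefore valid outside an event of probability at most $e^{-\pi}$.

\item \textbf{We bound the loss by two potentials.} For $s\le\pi$ only the favorite's bid distribution remains, and a quartic potential bounds the loss by $0.1572\cdot\OPT$. For $s>\pi$ we use a cruder potential. Its cost is large only if the favorite is unlikely to win at $s=\pi$, and in that case the first potential has unused slack. Together they add at most $0.0028\cdot\OPT$.
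\end{enumerate}

\section{Preliminaries}

\paragraph{Notation.}
We write $(t)_+=\max\{t,0\}$. A prime denotes a derivative, and identities involving derivatives hold almost everywhere (a.e.).

\medskip
There are $n\ge2$ bidders with independent, nonnegative and bounded values $v_1,\dots,v_n$. Bidder $i$ submits a bid $b_i\ge0$, which may depend on $v_i$ and on private randomness. The item goes to a highest bidder, with ties broken by any rule that depends only on the bids and may be randomized. Let $\chi_i(b)$ be the probability that $i$ wins with the bid $b$. We call $b$ {\em optimal at value $v$} if it maximizes $v\chi_i(b)-b$.

\begin{definition}[Equilibrium]
A strategy profile is a {\em Bayes--Nash equilibrium} if, for every $i$, the bid $b_i$ is almost surely optimal at value $v_i$.
\end{definition}

\begin{definition}[Favorite]
Bidder $1$ is a {\em favorite} if $v_1\ge v_j$ almost surely for every $j\ge2$. The other bidders are then called {\em challengers}.
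\end{definition}

The {\em price of anarchy} $\PoA$ is the infimum of $\SW/\OPT$ over all $n$, all instances with $\OPT>0$, and all their equilibria. We write $\PoA_{\mathrm{fav}}$ for the same infimum over instances with a favorite. In such an instance $\OPT=\E[v_1]$.

\begin{remark}
By independence, a favorite is separated from the challengers by a constant: $v_j\le m\le v_1$ almost surely. If $m=0$, the challengers bid zero and every positive type of the favorite wins surely, so the equilibrium is efficient. Otherwise we rescale values and bids. In Sections~\ref{sec:clock}--\ref{sec:lb} we therefore assume that
\[
v_j\le1\le v_1\qquad\text{for all }j\ge2 .
\]
\end{remark}

\section{From Bids to Hazard Shares}\label{sec:clock}

We first describe an equilibrium in coordinates that need no smoothness assumptions. The proofs for this section are in Appendix~\ref{app:clock}.

Let $\bar s=-\ln\Pr[\max_i b_i=0]\in[0,\infty]$. There are no atoms at positive bids, as we show in the appendix. So for $s\in(0,\bar s)$ there is a smallest bid $b(s)>0$ with
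\[
\Pr[\max_i b_i\le b(s)]=G(s):=e^{-s}.
\]
We call $s$ the {\em time} of the bid $b(s)$; later times correspond to lower bids. Define
\[
B_i(s):=\Pr[b_i\le b(s)],\qquad x_i(s):=\chi_i(b(s))=\frac{G(s)}{B_i(s)} .
\]
The functions $-\ln B_i$ are nondecreasing and sum to $s$. Hence they are Lipschitz, and there are {\em hazard shares} $p_i(s)\ge0$ with
\begin{equation}\label{eq:shares}
\sum_i p_i=1,\qquad B_i'=-p_iB_i,\qquad x_i'=-(1-p_i)x_i .
\end{equation}
We extend all monotone functions to $0$ and $\bar s$ by their limits. In particular, $B_i(0)=x_i(0)=1$.

\begin{proposition}\label{prop:clock}
The function $b(\cdot)$ is Lipschitz, and $b(\bar s)=0$ if $\bar s>0$. There are bounded nonincreasing functions $\varphi_i\ge0$ with the following properties.
\begin{enumerate}
\item Almost surely, a positive bid of bidder $i$ equals $b(s)$ for some $s\in(0,\bar s)$, and her value is then $\varphi_i(s)$. The event that she wins with the bid $b(s)$ has density $G(s)p_i(s)$.
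\item For a.e.\ $s$ with $p_i(s)>0$, the bid $b(s)$ is optimal at value $\varphi_i(s)$, and $\beta:=-b'$ satisfies
\begin{equation}\label{eq:foc}
\beta=\varphi_i\,x_i\,(1-p_i).
\end{equation}
\end{enumerate}
\end{proposition}

For the favorite we abbreviate
\[
z:=B_1,\qquad x:=x_1=\prod_{j\ge2}B_j,\qquad q:=1-p_1=\sum_{j\ge2}p_j,\qquad Y(s):=\E[v_1\mid b_1\le b(s)].
\]
Thus $G=zx$, $z'=-(1-q)z$ and $x'=-qx$. Equation~\eqref{eq:foc} says nothing about bids that a bidder skips. The next lemma shows that the favorite skips no bid at which welfare is lost.

\begin{lemma}[The favorite leaves no gaps]\label{lem:favorite}
If $\bar s=0$, the equilibrium is efficient. Otherwise $Y$ is nonincreasing, $Y(0)=\OPT$, and there is $\hat s\in[0,\bar s]$ such that
\begin{equation}\label{eq:loss}
\OPT-\SW=\int_0^{\hat s}G\sum_{j\ge2}p_j\,(Y-\varphi_j)\dd s .
\end{equation}
Moreover, a.e.\ on $(0,\hat s)$,
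\begin{equation}\label{eq:fav}
q<1,\qquad \beta\ge Yxq,\qquad B_j\ge\max\{z,x\}\quad\text{for all }j\ge2 .
\end{equation}
\end{lemma}

From now on we assume $\bar s>0$.

\section{From Large to Infinitesimal Challengers}\label{sec:small}

By~\eqref{eq:foc}, a challenger who bids at time $s$ has value
\[
\varphi_j=\frac{\beta}{G}\cdot\frac{B_j}{1-p_j}.
\]
An infinitesimal challenger has $B_j=1$ and $p_j=0$, and hence value $\beta/G$. A real challenger has a lower value than this whenever $p_j<1-B_j$. We show that these shortfalls are always paid for in advance, up to time $\pi$.

We use the following form of Wirtinger's inequality, and include its standard proof.

\begin{lemma}\label{lem:wirtinger}
If $0<\sigma\le\pi$ and $f$ is Lipschitz on $[0,\sigma]$ with $f(0)=0$, then $\int_0^\sigma f^2\le4\int_0^\sigma (f')^2$.
\end{lemma}

\begin{proof}
The function $h(s)=\frac12\cot\frac s2$ satisfies $h'+h^2=-\frac14$, and $hf^2\to0$ as $s\to0$. Integration by parts gives
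\[
\int_0^\sigma\Big((f')^2-\tfrac14f^2\Big)\dd s=\int_0^\sigma(f'-hf)^2\dd s+h(\sigma)f(\sigma)^2 .
\]
The right-hand side is nonnegative, because $h(\sigma)\ge0$.
\end{proof}

\begin{lemma}\label{lem:I}
For every bidder $j$ and every $\sigma\le\min\{\pi,\bar s\}$,
\[
I_j(\sigma):=\int_0^\sigma x_j\,p_j\,(p_j-1+B_j)\dd s\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
We drop the index $j$ from $B_j$ and $p_j$, and put
\[
\omega:=B^{-1/2}-1,\qquad \Phi:=\frac1B-1+\ln B .
\]
Both functions vanish at $0$. By~\eqref{eq:shares}, $4(\omega')^2=p^2/B$ and $\Phi'=p\,(1/B-1)$. Since $x_j=G/B$ and $G'=-G$,
\[
I_j(\sigma)=\int_0^\sigma G\big(4(\omega')^2-\Phi'\big)\dd s
=4\int_0^\sigma G(\omega')^2\dd s-G(\sigma)\Phi(\sigma)-\int_0^\sigma G\Phi\dd s .
\]
The inequality $\ln(1+\omega)\ge\omega-\omega^2/2$ gives
\[
\Phi=2\omega+\omega^2-2\ln(1+\omega)\le2\omega^2 .
\]
Let $f:=e^{-s/2}\omega$. Then $G\omega^2=f^2$ and $G(\omega')^2=(f'+f/2)^2$. Therefore
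\[
I_j(\sigma)\ge4\int_0^\sigma\Big(f'+\frac f2\Big)^2\dd s-2f(\sigma)^2-2\int_0^\sigma f^2\dd s
=\int_0^\sigma\big(4(f')^2-f^2\big)\dd s ,
\]
which is nonnegative by Lemma~\ref{lem:wirtinger}.
\end{proof}

Lemma~\ref{lem:I} concerns only the bid distributions. Monotonicity of values turns it into a statement about welfare.

\begin{proposition}[Comparison with infinitesimal challengers]\label{prop:small}
For every bidder $j$ and every $S\le\min\{\pi,\bar s\}$,
\[
\int_0^S G\,p_j\,\varphi_j\dd s\ \ge\ \int_0^S p_j\,\beta\dd s .
\]
Consequently, for every $S\le\min\{\pi,\hat s\}$,
\begin{equation}\label{eq:early-loss}
\int_0^{S}G\sum_{j\ge2}p_j(Y-\varphi_j)\dd s\ \le\ \int_0^S YG\Big(q-\frac{q^2}{z}\Big)\dd s .
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:foc} and $G=x_jB_j$, we have $Gp_j\varphi_j-p_j\beta=\varphi_jI_j'$ a.e. For each $t\ge0$, the set $\{s\in(0,S):\varphi_j(s)>t\}$ is an initial interval, say with right endpoint $\sigma(t)\le S$. Fubini's theorem and Lemma~\ref{lem:I} give
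\[
\int_0^S\varphi_jI_j'\dd s=\int_0^\infty I_j(\sigma(t))\dd t\ge0 .
\]
This is the first claim. For the second, sum over $j\ge2$ and use $q\beta\ge Yxq^2=YGq^2/z$, which follows from~\eqref{eq:fav}.
\end{proof}

\section{\texorpdfstring{Lower Bound: $0.84$ Efficiency is Guaranteed}{Lower Bound: 0.84 Efficiency is Guaranteed}}\label{sec:lb}

We split the loss~\eqref{eq:loss} at time $\pi$, and bound each part by the decrease of a potential. The weight $Y$ is handled by one observation. If $P\ge0$ is absolutely continuous on $[s_0,s_1]$, then, since $Y$ is nonincreasing, integration by parts gives
\begin{equation}\label{eq:abel}
\int_{s_0}^{s_1}Y\cdot(-P')\dd s\ \le\ Y(s_0)P(s_0)-Y(s_1)P(s_1).
\end{equation}
The proofs of Lemmas~\ref{lem:k} and~\ref{lem:junction}, which are elementary estimates, are in Appendix~\ref{app:lb}.

\subsection{High Bids}

Define
\[
k(z):=0.125z+0.023z^2+0.0092z^4,\qquad
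a(z):=\frac{(zk(z))'}{z},\qquad
\mu(z):=1+zk'(z).
\]
Note that $k(1)=0.1572$, and that $\mu\le\mu(1)=1.2078$ on $(0,1]$.

\begin{lemma}\label{lem:k}
For every $z\in(0,1]$, we have $4a(z)\ge\mu(z)^2$.
\end{lemma}

\begin{proposition}\label{prop:early}
If $\hat s\le\pi$, then $\OPT-\SW\le0.1572\cdot\OPT$. If $\hat s>\pi$, then
\[
\int_0^{\pi}G\sum_{j\ge2}p_j(Y-\varphi_j)\dd s\ \le\ 0.1572\cdot\OPT-Y(\pi)\,\frac{\big(0.422-x(\pi)\big)_+^2}{\pi}.
\]
\end{proposition}

\begin{proof}
Let $P:=G\,k(z)$ and $\rho:=q/z$. Then $-P'=G\big(k+(1-q)zk'\big)$. By Lemma~\ref{lem:k},
\[
-P'-G\Big(q-\frac{q^2}z\Big)=Gz\,\big(a-\mu\rho+\rho^2\big)\ \ge\ Gz\Big(\rho-\frac\mu2\Big)^2 .
\]
Put $S:=\min\{\pi,\hat s\}$. By~\eqref{eq:early-loss} and~\eqref{eq:abel}, the loss accumulated up to time $S$ is at most
\[
k(1)\,Y(0)-Y(S)\int_0^SGz\Big(\rho-\frac\mu2\Big)^2\dd s .
\]
This proves the first claim.

Now let $\hat s>\pi$. Since $G\rho=xq=-x'$,
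\[
\int_0^\pi G\Big(\rho-\frac\mu2\Big)\dd s\ \ge\ 1-x(\pi)-0.6039\,(1-e^{-\pi})\ \ge\ 0.422-x(\pi).
\]
Also $\int_0^\pi(G/z)\dd s=\int_0^\pi x\dd s\le\pi$. The Cauchy--Schwarz inequality therefore gives
\[
\int_0^\pi Gz\Big(\rho-\frac\mu2\Big)^2\dd s\ \ge\ \frac{\big(0.422-x(\pi)\big)_+^2}{\pi}. \qedhere
\]
\end{proof}

\subsection{Low Bids}

After time $\pi$ we give up Proposition~\ref{prop:small} and use the pointwise bounds in~\eqref{eq:fav}. The relevant state is the ratio
\[
\xi:=\frac zx=\frac{G}{x^2},\qquad\text{and the potential is}\qquad
K(\xi):=\min\Big\{\frac\xi8+\frac{\xi^2}4,\ \frac14\Big\}.
\]

\begin{proposition}\label{prop:late}
If $\hat s>\pi$, then
\[
\int_\pi^{\hat s}G\sum_{j\ge2}p_j(Y-\varphi_j)\dd s\ \le\ Y(\pi)\,e^{-\pi}K\!\left(\frac{e^{-\pi}}{x(\pi)^2}\right).
\]
\end{proposition}

\begin{proof}
When $p_j>0$, equations~\eqref{eq:foc} and~\eqref{eq:fav} give
\[
\varphi_j\ge\frac{\beta}{x_j}\ge Yq\,\frac{B_j}{z}\ge\frac{Yq}{\min\{1,\xi\}} .
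\]
So the integrand is at most $YG\big(q-q^2/\min\{1,\xi\}\big)$. Let $P:=G\,K(\xi)$. By~\eqref{eq:abel}, it suffices to prove that
\begin{equation}\label{eq:late}
-P'/G\ \ge\ q-\frac{q^2}{\min\{1,\xi\}}\qquad\text{a.e.}
\end{equation}
On the set of times where $K(\xi)=\frac14$, the derivative of $K(\xi)$ vanishes a.e. There~\eqref{eq:late} follows from $q-q^2\le\frac14$.

At all other times $\xi<(\sqrt{17}-1)/4<0.8$. Put $\theta:=\xi K'(\xi)=\xi/8+\xi^2/2$. Since $(\ln\xi)'=2q-1$, we have $-P'/G=K+\theta(1-2q)$. Maximizing over $q$, we see that~\eqref{eq:late} follows from $K+\theta\ge\xi(1+2\theta)^2/4$, that is, from
\[
1+3\xi\ \ge\ \Big(1+\frac\xi4+\xi^2\Big)^2 .
\]
The right-hand side is convex on $[0,0.8]$. The two sides agree at $0$, and at $0.8$ they equal $3.4$ and $3.3856$. So the inequality holds on the whole interval.
\end{proof}

\subsection{The Main Theorem}

The bound in Proposition~\ref{prop:late} grows as $x(\pi)$ decreases, and so does the slack in Proposition~\ref{prop:early}. The next lemma compares them.

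\begin{lemma}\label{lem:junction}
For every $t\in(0,1]$,
\[
e^{-\pi}K\!\left(\frac{e^{-\pi}}{t^2}\right)-\frac{(0.422-t)_+^2}{\pi}\ \le\ 0.0028 .
\]
\end{lemma}

\begin{theorem}[Welfare guarantee]\label{thm:lb}
In every all-pay auction with independent values and a favorite, every Bayes--Nash equilibrium satisfies $\SW\ge0.84\cdot\OPT$.
\end{theorem}

\begin{proof}
If $\hat s\le\pi$, Proposition~\ref{prop:early} applies directly. Otherwise, add the bounds of Propositions~\ref{prop:early} and~\ref{prop:late}, and apply Lemma~\ref{lem:junction} with $t=x(\pi)$. Since $Y(\pi)\le Y(0)=\OPT$,
\[
\OPT-\SW\le0.1572\cdot\OPT+0.0028\,Y(\pi)\le0.16\cdot\OPT . \qedhere
\]
\end{proof}

With a single challenger no splitting is needed. The complete-information bound of~\cite{CST18} then extends without any loss.

\begin{proposition}\label{prop:two}
With two bidders, one of whom is a favorite, every Bayes--Nash equilibrium satisfies $\SW\ge\frac78\OPT$.
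\end{proposition}

\begin{proof}
Here $p_2=q$ and $x_2=z$. When $q>0$, equations~\eqref{eq:foc} and~\eqref{eq:fav} give $\varphi_2\ge Yq/(\xi(1-q))$. So the integrand of~\eqref{eq:loss} is at most
\[
YG\Big(q-\frac{q^2}{\xi(1-q)}\Big)\le YG\,\frac{\xi(1-q)}4=-Y\cdot\Big(\frac{z^2}8\Big)' .
\]
By~\eqref{eq:abel}, the loss is at most $Y(0)/8$.
\end{proof}

\section{Upper Bound: Near-Tightness via an Example}\label{sec:ub}

We obtain equilibria by choosing the winning probabilities first and reading off the values.

\begin{lemma}\label{lem:construct}
Let $L,g:[0,\bar b]\to[0,1]$ be concave, strictly increasing and piecewise linear. Suppose that $L(\bar b)=g(\bar b)=1$, that $g(0)=0<L(0)$, and that $g/L$ is nondecreasing. For $N\ge1$, let bidders $2,\dots,N+1$ bid according to the distribution function $L^{1/N}$, and let bidder $1$ bid according to $g\,L^{1/N-1}$. Give bidder $1$ the value $1/L'(b)$ when she bids $b$, and give every other bidder the value $1/g'(b)$, using right derivatives. This is a Bayes--Nash equilibrium of an instance with independent values.
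\end{lemma}

\begin{proof}
The function $gL^{1/N-1}=(g/L)L^{1/N}$ increases continuously from $0$ to $1$. So it is a distribution function, and bidder $1$ has no atom at $0$. A bid $b\in(0,\bar b]$ wins with probability $L(b)$ for bidder $1$, who wins with probability at most $L(0)$ by bidding zero. A bid $b\in[0,\bar b]$ wins with probability $g(b)$ for every other bidder. By concavity, each bid is optimal at the value assigned to it.
\end{proof}

Our main examples share one function $g$. Let $\bar b=0.565$, and let $g$ have slope $1/0.55$ on $[0,0.275]$ and slope $1/0.58$ on $[0.275,0.565]$. Each of the bidders $2,\dots,N+1$ then has value $0.55$ or $0.58$. We consider
\[
L_1(b)=b+0.435,\qquad
L_2(b)=\min\Big\{L_1(b),\ 0.441+\frac{b-0.006}{0.07}\Big\}.
\]
Under $L_1$, bidder $1$ always has value $1$ and is a favorite. Under $L_2$, she has value $1$ except with probability about $0.025$, when her value is $0.07$.

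\begin{theorem}\label{thm:ub}
We have $\PoA_{\mathrm{fav}}<0.8436$ and $\PoA<0.8432$. With two bidders, the price of anarchy is exactly $7/8$ when there is a favorite, and is strictly below $7/8$ in general.
\end{theorem}

The computations are in Appendix~\ref{app:ub}. Together with Theorem~\ref{thm:lb}, they give
\[
0.84\le\PoA_{\mathrm{fav}}<0.8436 .
\]

\paragraph{Why the general case is different.}
In the first-price auction the worst instances have a favorite~\cite{JL23}. Theorem~\ref{thm:ub} shows that this is false for the all-pay auction with two bidders, so an exact general answer needs more than a reduction to our case. The reason is visible in the examples: a bidder who is usually strong keeps winning at the lowest bids even when her value is tiny. Proposition~\ref{prop:small} holds with or without a favorite. However, when a bidder sometimes has the highest value and sometimes does not, her high types must both pay for her low types and account for her share of $\OPT$. The bidder with the highest value may also skip bids, so that Lemma~\ref{lem:favorite} fails. We leave open whether $\PoA\ge0.84$.

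\newpage
\appendix

\section{Omitted Proofs in Section~\ref{sec:clock}}\label{app:clock}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
Let $C$ be an upper bound on all values. A bid $b>0$ that is optimal at value $v$ has $v\chi_i(b)\ge b$. In particular, $v\ge b$ and $\chi_i(b)>0$.

\paragraph{Step 1: No atoms at positive bids.}
Suppose that bidder $i$ bids $b>0$ with positive probability. Since $\chi_i(b)>0$, every bidder bids at most $b$ with positive probability.

If several bidders have an atom at $b$, then they tie for the highest bid with positive probability. One of them loses this tie with positive probability, and she gains by bidding slightly more.

If only $i$ has an atom at $b$, consider another bidder with a bid in $(b-\epsilon,b)$. Moving to $b+\epsilon$ costs at most $2\epsilon$, and it raises her winning probability by at least a positive constant that does not depend on $\epsilon$. Her value is at least $b-\epsilon$. So for small $\epsilon$, no other bidder bids in $(b-\epsilon,b]$. Then $i$ gains by lowering her bid to $b-\epsilon/2$. Both cases contradict equilibrium.

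\paragraph{Step 2: Times of bids.}
Let $H(b):=\Pr[\max_l b_l\le b]$. On an interval where $H$ is constant and positive, every bid distribution is constant. A positive bid $b$ of bidder $i$ with $H(b)=0$ either never wins or satisfies $\Pr[b_i\le b]=0$. Hence, almost surely on $\{b_i>0\}$, the time $S_i:=-\ln H(b_i)$ lies in $(0,\bar s)$ and $b_i=b(S_i)$. By~\eqref{eq:shares}, $S_i$ has density $p_iB_i$. Winning at time $s$ therefore has density $x_ip_iB_i=Gp_i$. It also follows that $B_i(\bar s)=\Pr[b_i=0]$, so that
\begin{equation}\label{eq:zero}
\chi_i(0)\ \le\ x_i(\bar s)=\prod_{l\ne i}\Pr[b_l=0]\ \le\ \chi_i(\epsilon)\qquad\text{for every }\epsilon>0 .
\end{equation}

\paragraph{Step 3: Values.}
Suppose that $b$ is optimal at $v$ and that $\tilde b<b$ is optimal at $\tilde v$. Then $\chi_i(b)>\chi_i(\tilde b)$, and adding the two optimality conditions gives $v\ge\tilde v$.

Let $\varphi_i(s)$ be the essential supremum of $v_i$ conditional on $b_i\le b(s)$. This is nonincreasing in $s$. By the preceding paragraph and Step 1, $\varphi_i(S_i)\le v_i$ almost surely. Also $v_i\le\varphi_i(r)$ for all rational $r\in(0,S_i)$, almost surely. Since $\varphi_i$ has countably many jumps and $S_i$ has no atoms, $v_i=\varphi_i(S_i)$ almost surely.

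\paragraph{Step 4: The first-order condition.}
Let $T_i$ be the set of times $s$ such that $p_i(s)>0$ and $b(s)$ is optimal at value $\varphi_i(s)$. By Steps 2 and 3, $T_i$ has full measure in $\{p_i>0\}$. So $\bigcup_iT_i$ has full measure in $(0,\bar s)$. For $s\in T_i$ and $r>s$,
\[
0\le b(s)-b(r)\le\varphi_i(s)\big(x_i(s)-x_i(r)\big)\le C\,(r-s).
\]
Since $b(\cdot)$ is monotone and $\bigcup_iT_i$ is dense, $b(\cdot)$ is Lipschitz. Comparing with an arbitrarily small positive bid and using~\eqref{eq:zero} gives $b(s)\le C(x_i(s)-x_i(\bar s))$ for $s\in T_i$. Hence $b(\bar s)=0$.

Finally, for $s\in T_i$ the function $r\mapsto\varphi_i(s)x_i(r)-b(r)$ is maximized at $r=s$. Differentiating and using~\eqref{eq:shares} gives~\eqref{eq:foc}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:favorite}]
The favorite has a positive value. So if she bids zero with positive probability, then $\chi_1(0)=\prod_{j\ge2}\Pr[b_j=0]$, since otherwise a small positive bid would be better. Hence she wins almost surely on the event that all bids are zero. In particular, the equilibrium is efficient if $\bar s=0$.

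Assume $\bar s>0$. By the definition of $\varphi_i$, we have $\varphi_j\le1\le Y\le\varphi_1$ for $j\ge2$. Increasing $s$ removes from the conditioning in $Y$ only types whose values are at least those that remain. So $Y$ is nonincreasing, and $Y(0)=\E[v_1]=\OPT$. By independence and Proposition~\ref{prop:clock}, equation~\eqref{eq:loss} holds with $\bar s$ in place of $\hat s$. Put
\[
X:=\max_{j\ge2}x_j,\qquad y(s):=1-b(0)+b(s),
\]
where $b(0)$ is the top of the bid support.

\paragraph{Step 1: The challengers' winning probabilities.}
We claim that
\begin{equation}\label{eq:X}
\beta<X\quad\text{a.e.},\qquad\text{and}\qquad X\le y .
\end{equation}
If some challenger $j$ has $p_j>0$, then~\eqref{eq:foc} gives $\beta\le x_j(1-p_j)<X$. Otherwise $p_1=1$, and~\eqref{eq:foc} gives $\beta=0<X$.

Now let $j$ attain the maximum in $X$. If $p_j>0$, then $-x_j'=x_j(1-p_j)\ge\beta$, because $\varphi_j\le1$. If $p_j=0$, then $-x_j'=X>\beta$. Hence $-X'\ge\beta=-y'$ a.e. Since $X(0)=y(0)=1$, we obtain $X\le y$.

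\paragraph{Step 2: No gaps.}
Let $A$ be the closure of $T_1$, together with the point $\bar s$ if $\bar s$ is finite. Put $\hat s:=\sup A$, with $\hat s=0$ if $A$ is empty. For $r\in A$ and $s<r$,
\begin{equation}\label{eq:P}
x(s)-x(r)\le b(s)-b(r).
\end{equation}
Indeed, for $r\in T_1$ this is optimality of $b(r)$ at a value that is at least $1$, and it passes to the closure by continuity. If $\bar s$ is finite, the favorite bids zero with positive probability, and the case $r=\bar s$ follows in the same way from~\eqref{eq:zero}. Letting $s\to0$ in~\eqref{eq:P}, we find that $x\ge y\ge X$ on $A$.

Suppose that some $s\in(0,\hat s)$ lies outside $A$, and let $r$ be the first point of $A$ after $s$. Then $p_1=0$ a.e.\ on $(s,r)$. Since $-x_j'\le x_j$ for every $j$, each $t\in(s,r)$ satisfies
\[
x(t)=e^{r-t}x(r)\ge e^{r-t}X(r)\ge X(t).
\]
By~\eqref{eq:X}, $-x'=x\ge X>\beta$ a.e.\ on $(s,r)$. This contradicts~\eqref{eq:P}. Hence $(0,\hat s)\subseteq A$.

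It follows that $x\ge X$ on $(0,\hat s)$, which says that $B_j\ge z$ for all $j\ge2$. The inequality $B_j\ge x$ holds because $x=\prod_{l\ge2}B_l$. By~\eqref{eq:P} and~\eqref{eq:X}, we have $qx=-x'\le\beta<X\le x$ a.e.\ on $(0,\hat s)$. Thus $q<1$, so $p_1>0$, and~\eqref{eq:foc} gives $\beta=\varphi_1xq\ge Yxq$. This proves~\eqref{eq:fav}.

\paragraph{Step 3: No loss after $\hat s$.}
If $\hat s=\bar s$, there is nothing to prove. Otherwise $\bar s=\infty$ and $p_1=0$ a.e.\ after $\hat s$. The favorite then bids zero with probability $z(\hat s)>0$, and $x(s)=G(s)/z(\hat s)\to0$. By~\eqref{eq:zero}, a type $v$ that bids zero has utility zero. Bidding $b(0)$ wins surely, so $1\le v\le b(0)$.

On the other hand, $0\le X\le y$ and $b(\bar s)=0$ imply $b(0)\le1$. Hence $v=b(0)=1$, and $y=b$. For $j\ge2$ and $s\in T_j$, nonnegative utility and~\eqref{eq:X} now give $\varphi_jx_j\ge b\ge x_j$, so $\varphi_j=1$. After $\hat s$ we also have $Y=1$. The integrand of~\eqref{eq:loss} therefore vanishes a.e.\ after $\hat s$.
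\end{proof}

\section{Omitted Proofs in Section~\ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:k}]
We have $4a=1+0.276z+0.184z^3$ and $\mu=1+0.125z+0.046z^2+0.0368z^4$. Expanding,
\begin{align*}
\frac{4a-\mu^2}{z}
={}&0.026-0.107625z+0.1725z^2-0.075716z^3\\
&-0.0092z^4-0.0033856z^5-0.00135424z^7 .
\end{align*}
On $(0,1]$ we may bound $z^4$, $z^5$ and $z^7$ by $z^3$. The expression is then at least
\[
0.026-0.108z+0.172z^2-0.09z^3=(1-z)\,(0.026-0.082z+0.09z^2).
\]
The quadratic factor is positive, because $0.082^2<4\cdot0.026\cdot0.09$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
Since $e^{-\pi}<0.04322$, the first term is at most $\min\{F(t),0.0109\}$, where
\[
F(t):=\frac{0.000234}{t^2}+\frac{0.0000202}{t^4}.
\]
The function $F$ is convex and decreasing, with $F(0.37)<0.0028$ and $F(0.24)<0.0102$. We distinguish three cases.
\begin{itemize}
\item \emph{Case $t\ge0.37$.} The first term is already at most $0.0028$.
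\item \emph{Case $t\le0.24$.} The second term is at least $0.182^2/\pi>0.0105$, so the difference is at most $0.0004$.
\item \emph{Case $0.24\le t\le0.37$.} By convexity, $F(t)\le0.0028+0.057\,(0.37-t)$. The inequality $u^2/\pi\ge cu-\pi c^2/4$, with $c=0.057$ and $u=0.422-t$, gives
\[
\frac{(0.422-t)^2}{\pi}\ge0.057\,(0.37-t)+0.002964-0.002552\ge0.057\,(0.37-t).
\]
So the difference is at most $0.0028$. \qedhere
\end{itemize}
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:ub}}\label{app:ub}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Both pairs $(L_1,g)$ and $(L_2,g)$ satisfy the hypotheses of Lemma~\ref{lem:construct}. Indeed, on each linear piece $g=\lambda(L-\kappa)$ with $\lambda,\kappa>0$, so $g/L$ is increasing.

For every $N$, the highest bid among bidders $2,\dots,N+1$ has distribution function $L$. As $N\to\infty$, the bid distribution of bidder $1$ converges uniformly to $g/L$. In the limit, the highest bid has distribution function $g$, and the other bidders win according to the measure $(g/L)\dd L$. We compute the limiting ratios. They lie strictly below the claimed bounds, so the same is true for large finite $N$.

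\paragraph{An instance with a favorite.}
Take $L=L_1$, so that $\OPT=1$. Challengers of value $0.58$ and $0.55$ win with respective probabilities
\begin{align*}
P_{\mathrm{hi}}&=\int_{0.71}^1\frac{L-0.42}{0.58\,L}\dd L=\frac{0.29+0.42\ln0.71}{0.58}=0.251989\ldots,\\
P_{\mathrm{lo}}&=\int_{0.435}^{0.71}\frac{L-0.435}{0.55\,L}\dd L=\frac{0.275-0.435\ln(0.71/0.435)}{0.55}=0.112518\ldots .
\end{align*}
Hence $\SW=1-0.42P_{\mathrm{hi}}-0.45P_{\mathrm{lo}}=0.84353\ldots<0.8436$.

\paragraph{An instance without a favorite.}
Take $L=L_2$, and put $\ell:=L_2(0)=0.441-0.006/0.07$ and $g_0:=g(0.006)=0.006/0.55$. Bidder $1$ has value $0.07$ with probability $V=g_0/0.441$. The highest of the other values is $0.55$ with probability $0.71$, and $0.58$ otherwise. Thus
\[
\OPT=1-V+V\,(0.71\cdot0.55+0.29\cdot0.58)=0.989083\ldots .
\]
The probability $P_{\mathrm{hi}}$ is unchanged. A bidder of value $0.55$ wins with a bid above $0.006$ with probability
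\[
\tilde P_{\mathrm{lo}}=\frac{0.269-0.435\ln(0.71/0.441)}{0.55}=0.112444\ldots .
\]
Bidder $1$ wins with value $0.07$ with probability
\[
P_0=\int_0^{0.006}L\dd(g/L)=\frac{0.07\,\ell}{0.55}\,\ln\frac{0.441}{\ell}=0.009772\ldots .
\]
Separating the winning bids above and below $0.006$,
\[
\SW=\big(1-g_0-0.42P_{\mathrm{hi}}-0.45\tilde P_{\mathrm{lo}}\big)+\big(0.55\,g_0-0.48P_0\big)=0.833964\ldots .
\]
Hence $\SW/\OPT=0.84316\ldots<0.8432$.

\paragraph{Two bidders.}
Apply Lemma~\ref{lem:construct} with $N=1$, $\bar b=\frac12$ and $g(b)=2b$. Bidder $2$ has value $\frac12$, and bidder $1$ bids uniformly on $[0,\frac12]$.

With $L(b)=b+\frac12$, bidder $1$ is a favorite of value $1$ and loses with probability $\frac14$. Hence $\SW/\OPT=\frac78$, which matches Proposition~\ref{prop:two}.

Now take $L(b)=\min\{b+\frac12,\ 0.44+25b\}$, whose kink is at $b=0.0025$. Bidder $1$ has value $0.04$ with probability $0.005$, and value $1$ otherwise. So $\OPT=0.9975$. She loses with value $1$ with probability $0.4975^2$. She wins with value $0.04$ with probability $0.005\cdot(0.44+0.5025)/2$. Therefore
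\[
\OPT-\SW=0.5\cdot0.4975^2+0.46\cdot0.005\cdot0.47125=0.124837>0.1246875=\tfrac18\OPT . \qedhere
\]
\end{proof}

\end{document}
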